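\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setup}[Theorem]{Setup}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\pr}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
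\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{How much independence do wireless network signals need to appear Poisson?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the signal strengths seen by a fixed observer in a wireless network with strong, spatially dependent fading. The fading is a product of many i.i.d.\ random fields, a model that includes correlated lognormal shadowing. We show that if \emph{two} distant values of such a field are asymptotically independent, however slowly, then the relative signal strengths and the signal-to-interference ratios converge to those of a Poisson network. The strengths themselves converge to a Poisson process if a certain covariance at distance $r$ is $o(1/\log r)$. For bounded or lognormal fields with monotone covariance this condition is also necessary. Under the same rate of decay, we extend the Poisson limit theorem of Keeler, Ross and Xia, with its arbitrary fading distributions and path loss, from independent fading to Gaussian copulas. We apply the results to lognormal, obstacle and sum-of-sinusoids models.
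\end{abstract}

\section{Introduction}

This article concerns the signal strengths in a wireless network whose transmitters are subject to dependent fading. An observer at the origin of $\R^d$ hears transmitters at the points of a locally finite set $\xi=\{x_i:i\in\IN\}\subset\R^d\setminus\{0\}$. The power received from $x_i$ is
\[
P_i=S_i/g(x_i),
\]
where $g$ is a deterministic path loss and the positive random variable $S_i$ is the fading. The inverse powers $Y_i=1/P_i$ form the \emph{propagation process} $N=\sum_i\delta_{Y_i}$ on $(0,\infty)$. We write $P_{(1)}\ge P_{(2)}\ge\cdots$ for the ranked powers, $N(t)$ for $N((0,t])$, and $|\xi|(r)$ for the number of transmitters within distance $r$ of the observer.

The benchmark is the Poisson network. Let $\xi$ be a homogeneous Poisson process with $\E|\xi|(r)=\lambda r^d$, let $g(x)=|x|^\beta$ and $\alpha=d/\beta$, and let the $S_i$ be i.i.d.\ with $\E S_i^\alpha=1$. Then $N$ is Poisson with mean measure $L(t)=\lambda t^\alpha$. If $\beta>d$, the fractions $P_{(j)}/\sum_iP_i$, which determine the signal-to-interference ratios, have the Poisson--Dirichlet law $\mathrm{PD}(\alpha,0)$ \cite{KB}.

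B\l aszczyszyn, Karray and Keeler \cite{BKK} found that strong i.i.d.\ lognormal fading makes $N$ nearly Poisson for every asymptotically homogeneous $\xi$. Keeler, Ross and Xia \cite[Theorem~1.1]{KRX} proved this for general path loss and any i.i.d.\ fading that tends to zero in probability while the mean measure converges; see \cite{KRXB,MX} for further results with independent fading. Among the closing questions of \cite{KRX} are what happens to the signal-to-interference ratios and whether the fading may be dependent. The best answer to the second question that we know of is due to Ross and Schuhmacher \cite{RS}. For lognormal fading in the plane with a uniformly positive definite correlation function, they obtain the Poisson limit for hard core networks when the correlation is $O(r^{-1-a})$ for some $a>0$, and for Poisson networks when it decays exponentially.

The usual explanation for strong shadowing is that a signal undergoes many independent attenuations \cite[Section~2.7]{Gol}. We take this as the model and set
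\begin{equation}\label{layers}
S_i=W_1(x_i)W_2(x_i)\cdots W_n(x_i),
\end{equation}
where the \emph{layers} $W_1,W_2,\dots$ are independent copies of a positive random field $W$. When $\log W$ is Gaussian this is correlated lognormal shadowing. Let $N^{(n)}$ be the resulting propagation process. We allow two kinds of network, with $0<\lambda<\infty$:
\begin{itemize}
\item[(H)] $\xi$ is deterministic, $\inf_{i\ne j}|x_i-x_j|>0$ and $|\xi|(r)/r^d\to\lambda$;
\item[(E)] $\xi$ is a simple, stationary, ergodic point process, independent of the fading, with $\E|\xi|(r)=\lambda r^d$.
\end{itemize}
For one assertion in case (E) we also need a constant $C$ such that
\begin{equation}\label{var}
\Var\sum_{x\in\xi}f(x)\le C\int f(x)^2\,dx\qquad\text{for all integrable }f\ge0.
\end{equation}
Poisson processes satisfy this, as do determinantal processes with Hermitian kernels, such as the Ginibre processes. Throughout, $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$. A law is \emph{nonlattice} if it is not concentrated on a set $a+h\mathbb Z$. Sequences carry the product topology, and point processes the vague topology.

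\begin{Theorem}\label{main}
Let $\xi$ satisfy {\rm(H)} or {\rm(E)}, and let $g(x)=|x|^\beta$ with $\beta>0$ and $\alpha=d/\beta$. Let $W$ be stationary, measurable and continuous in probability. Assume that $\log W(0)$ is integrable and nonlattice, that $\E W(0)^\alpha=1$, and that $\E W(0)^{\alpha+\eta}<\infty$ for some $\eta>0$. Suppose that
\begin{equation}\label{pair}
(W(0),W(x))\text{ converges in law to an independent pair as }|x|\to\infty.
\end{equation}
Then the following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] Assuming \eqref{var} in case {\rm(E)}, we have
\begin{equation}\label{ratio}
\big(P_{(j)}/P_{(1)}\big)_{j\ge1}\convd\big((\Gamma_1/\Gamma_j)^{1/\alpha}\big)_{j\ge1},
\end{equation}
and, if $\alpha<1$,
\begin{equation}\label{PD}
\bigg(\frac{P_{(j)}}{\sum_iP_i}\bigg)_{j\ge1}\convd
\bigg(\frac{\Gamma_j^{-1/\alpha}}{\sum_i\Gamma_i^{-1/\alpha}}\bigg)_{j\ge1}\sim\mathrm{PD}(\alpha,0).
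\end{equation}
\item[(b)] Suppose $\E W(0)^{2\alpha+\eta}<\infty$ and put $c(x)=\Cov(W(0)^\alpha,W(x)^\alpha)$. If
\[
\limsup_{|x|\to\infty}c(x)\log|x|\le0,
\]
then $N^{(n)}$ converges weakly to the Poisson process with mean measure $L(t)=\lambda t^\alpha$.
\item[(c)] Suppose that $W$ is bounded or $\log W$ is a Gaussian field, and that $c(x)$ is a nonincreasing function of $|x|$. Then $N^{(n)}$ converges weakly to the Poisson process with mean measure $L$ if and only if $c(x)\log|x|\to0$.
\end{itemize}
\end{Theorem}

\begin{Remark}
For lognormal fading, the theorem replaces the polynomial and exponential rates of \cite{RS} by the optimal rate $o(1/\log r)$, and it needs neither uniform positive definiteness nor a hard core. Unlike \cite{RS}, we give no error bounds. Part (a) needs no rate of decay, so by (c) the signal-to-interference ratios can be those of a Poisson network even when the conclusion of \cite[Theorem~1.1]{KRX} fails. Condition \eqref{pair} involves only two locations at a time, and does not even make $W$ ergodic (Section~\ref{sec:sin}).
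\end{Remark}

\begin{Remark}
Here is why pairs are enough. A signal is strong only if its $n$ layers have an atypical empirical law. This has probability about $e^{-nI}$ for a constant $I>0$, and about $e^{nI}$ transmitters compete. Pairwise decorrelation leaves at most about $e^{(k-1)nI}$ dependent $k$-tuples among them, and an entropy estimate shows that this is too few for any such tuple to be strong. We can then remove the last layer and put it back, and in both directions the strongest signals move independently. Only a mixed Poisson process is compatible with both descriptions.
\end{Remark}

\begin{Remark}
Several ingredients have precedents. Poisson processes with exponential intensity describe the leaders in Derrida's random energy model; see \cite{CF} for a recent universality result based on random dilution. Empirical measures and relative entropy are used for independent energies in \cite{BK}. Identifying leading particles by their response to an added increment is the theme of \cite{RA,AA}, and past increments are exploited in \cite{Arg}. Those papers treat quasi-stationary systems with independent or Gaussian-driven increments. For stationary Gaussian sequences, the role of the rate $1/\log r$ was found by Berman \cite{Ber} and by Mittal and Ylvisaker \cite{MY}.
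\end{Remark}

Section~\ref{sec:results} states results that need no geometry or stationarity. One of them, Theorem~\ref{copula}, has \cite[Theorem~1.1]{KRX} as its uncorrelated case. Section~\ref{sec:appl} gives applications and counterexamples, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:final} some open problems.

\section{Poisson limits for signal powers}\label{sec:results}

We measure dependence by counting. For a symmetric array $c=(c_{ij})_{i,j\in\IN}$ put
\[
\Delta_c(K,\eps)=\max_{i\le K}\#\{j\le K:c_{ij}>\eps\}.
\]
Call $c$ \emph{sparse} if $\Delta_c(K,\eps)\le K^{o(1)}$ as $K\to\infty$ for every $\eps>0$. Call it \emph{log-sparse} if $\Delta_c(K,\eps/\log K)\le K^{o(1)}$ for every $\eps>0$. We always label the transmitters so that the losses $g_i=g(x_i)$ satisfy $0<g_1\le g_2\le\cdots$.

\begin{Setup}[Main Setup]\label{setup}
Assume $\log i/\log g_i\to\alpha\in(0,\infty)$. Let $(W(x_i))_{i\in\IN}$ be identically distributed positive random variables such that
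\begin{itemize}
\item[(A1)] $\log W(x_1)$ is integrable and nonlattice, $\E W(x_1)^\alpha=1$, and $\E W(x_1)^{\alpha+\eta}<\infty$ for some $\eta>0$;
\item[(A2)] for each bounded continuous $f$ on $(0,\infty)$, the array $\Cov(f(W(x_i)),f(W(x_j)))$ is sparse;
\item[(A3)] $\inf_{i\ne j}\E[1\wedge|W(x_i)-W(x_j)|]>0$.
\end{itemize}
Let $W_1,W_2,\dots$ be independent copies of $W$, and set $S_i=F_iW_1(x_i)\cdots W_n(x_i)$. The family of positive variables $F_i=F_i^{(n)}$ is independent of the layers and satisfies $\sup_{n,i}\E[F_i^{\alpha+\eta}+|\log F_i|]<\infty$.
\end{Setup}

The factors $F_i$ may depend on each other in any way. They can represent multipath fading or unequal transmission powers.

\begin{Theorem}\label{relative}
Under Setup~\ref{setup}, \eqref{ratio} holds, and so does \eqref{PD} if $\alpha<1$.
\end{Theorem}

The bound $K^{o(1)}$ in (A2) cannot be relaxed to $K^\theta$ for any $\theta>0$; see Section~\ref{sec:counter}.

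\subsection{Poisson versus Cox}

The ratios leave one quantity undetermined, the overall scale of the signals. The next result shows that in the limit, dependence affects nothing else.

\begin{Theorem}\label{absolute}
In Setup~\ref{setup}, assume that $i/g_i^\alpha\to\lambda\in(0,\infty)$, and that the $F_i$ are i.i.d.\ with a law not depending on $n$ and $\E F_i^\alpha=1$. Let $L(t)=\lambda t^\alpha$.
\begin{itemize}
\item[(i)] Every subsequence of $N^{(n)}$ has a further subsequence converging to a Cox process directed by $ML$, for a random variable $M\ge0$ with $\E M\le1$. In particular, $N^{(n)}$ converges to the Poisson process with mean measure $L$ if and only if $\pr(N^{(n)}(t)=0)\to e^{-L(t)}$ for one $t>0$.
\item[(ii)] This Poisson convergence holds if $\E W(x_1)^{2\alpha+\eta}<\infty$ and the array $\Cov(W(x_i)^\alpha,W(x_j)^\alpha)$ is log-sparse.
\end{itemize}
\end{Theorem}

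\subsection{General fading distributions}

For fading that is not a product of layers, even exact pairwise independence is not enough (Section~\ref{sec:counter}). With a Gaussian copula, however, no assumption on the form of the fading distribution or the path loss is needed.

\begin{Theorem}\label{copula}
Let $(Z_i)$ be jointly Gaussian standard normal variables with correlations $\rho_{ij}$. Suppose that $\sup_{i\ne j}|\rho_{ij}|<1$ and that $(|\rho_{ij}|)$ is log-sparse. Let $N^{(\sigma)}$ be generated by $S_i(\sigma)=f_\sigma(Z_i)$, with $f_\sigma$ positive and nondecreasing. Assume that, as $\sigma\to\infty$,
\[
S_1(\sigma)\convp0\qquad\text{and}\qquad\E N^{(\sigma)}(t)\to L(t)
\]
at the continuity points of a finite nondecreasing function $L$. Then $N^{(\sigma)}$ converges weakly to the Poisson process on $(0,\infty)$ with mean measure $L$.
\end{Theorem}

Every law on $(0,\infty)$ is that of some $f_\sigma(Z_1)$. The hypotheses of \cite[Theorem~1.1]{KRX} imply convergence of the means, as is shown in its proof. That theorem (with finite $L$) is therefore the case $\rho_{ij}=0$, $i\ne j$. Our proof adapts Berman's comparison argument, which H\"usler \cite{Hus} developed for unequal levels.

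\subsection{Random transmitter positions}

For $\xi$ as in (E), let $\xi^\eps$ consist of the points with no other point within distance $\eps$. This process is stationary and ergodic, with $\E|\xi^\eps|(r)=\lambda_\eps r^d$ and $\lambda_\eps\uparrow\lambda$ as $\eps\downarrow0$. By the ergodic theorem \cite[Section~12.2]{DVJ}, it satisfies (H) almost surely when $\eps$ is small. The following proposition transfers results from $\xi^\eps$ to $\xi$.

\begin{Proposition}\label{thin}
Let $\xi$ satisfy {\rm(E)}, $g(x)=|x|^\beta$ and $\alpha=d/\beta$. Let $S_i=S(x_i)$ for a measurable positive field $S$ with identically distributed values and $\E S(0)^\alpha=1$.
\begin{itemize}
\item[(i)] The propagation processes of $\xi$ and $\xi^\eps$ differ on $(0,t]$ with probability at most $(\lambda-\lambda_\eps)t^\alpha$.
\item[(ii)] Assume \eqref{var} and fix $k$. As $\eps\to0$, the $k$ largest powers of $\xi$ and $\xi^\eps$ agree with probability tending to one. If $\alpha<1$, the ratio of their total powers tends to one in probability. Both limits are uniform in the law of $S$.
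\end{itemize}
\end{Proposition}

\section{Applications}\label{sec:appl}

In the first three subsections $g(x)=|x|^\beta$ and $\xi$ satisfies (H) or (E). Statements about \eqref{ratio} and \eqref{PD} carry the provisos of Theorem~\ref{main}(a).

\subsection{Correlated lognormal shadowing}

Let $S(x)=\exp\{\sigma Z(x)-\alpha\sigma^2/2\}$, where $Z$ is a measurable standardized Gaussian field, not necessarily stationary. Suppose that $|\Cov(Z(x),Z(y))|\le\rho(|x-y|)$, with $\rho$ nonincreasing and $\rho(r)<1$ for $r>0$. In law, $S$ is a product of $\lfloor\sigma^2\rfloor$ layers distributed as $e^{Z-\alpha/2}$ and a lognormal factor $F$ whose logarithm has variance less than one.

If $\rho(r)\to0$, then Theorem~\ref{relative} and Proposition~\ref{thin} give \eqref{ratio} and \eqref{PD} as $\sigma\to\infty$. If $\rho(r)\log r\to0$, then Theorem~\ref{copula} and Proposition~\ref{thin} give the Poisson limit with $L(t)=\lambda t^\alpha$. If the correlation equals $\rho(|x-y|)$ and is continuous and tends to zero, Theorem~\ref{main}(c) shows that $\rho(r)\log r\to0$ is necessary for this limit.

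\subsection{Random obstacles}

Place balls with i.i.d.\ radii $R$, where $0<\E R^d<\infty$, at the points of a Poisson process of intensity $n$. Each ball multiplies the signals of the transmitters it covers by its own independent factor $e^{-A}$, where $A>0$ has a density and a finite mean. After normalization this is \eqref{layers} with a bounded field $W$. Let $v(r)$ be the mean volume of the intersection of two balls with the same radius $R$ and centres at distance $r$. The Laplace functional of the Poisson process gives
\[
c(x)=\exp\big\{v(|x|)\,\E(1-e^{-\alpha A})^2\big\}-1 .
\]
The function $v$ is nonincreasing and lies between constant multiples of $\E[R^d;R>r]$ and $\E[R^d;R>r/2]$. In one layer, some ball covers both $0$ and $x$ with probability at most $v(|x|)$, which gives \eqref{pair}. Hence \eqref{ratio} and \eqref{PD} hold for every such radius law, while the Poisson limit with mean measure $L$ holds exactly when
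\[
\E[R^d;R>r]\log r\to0.
\]

\subsection{Sums of sinusoids}\label{sec:sin}

Correlated shadowing is often simulated by adding random plane waves \cite{CG}. Let $\log W(x)=a\cos(\omega\cdot x+U)-a'$, where $a>0$, the constant $a'$ normalizes, and $U$ is uniform on $[0,2\pi)$ and independent of $\omega$. Each layer is periodic and has only $d+1$ random parameters. Let $\chi$ be the characteristic function of $\omega$. If $\chi$ vanishes at infinity, then $\omega\cdot x$ becomes uniform modulo $2\pi$, so \eqref{pair} holds. Moreover $c(x)=\sum_{l\ne0}|b_l|^2\chi(lx)$, where the $b_l$ are the Fourier coefficients of $e^{\alpha(a\cos u-a')}$. The Poisson limit therefore holds if $\chi(x)\log|x|\to0$.

\subsection{The role of the hypotheses}\label{sec:counter}

\noindent\textbf{Example A.} Without layers, pairwise independence does not suffice. Let $g_i=i$ and let $U,V$ be independent and uniform on $[0,1)$. Put $S_i=\sigma$ if $U+iV\bmod1$ lies in $[0,1/\sigma)$, and $S_i=1/\sigma$ otherwise. The $S_i$ are pairwise independent, $S_1\convp0$, and $\E N^{(\sigma)}(t)\to t$. But the times between successive visits of an irrational rotation to an arc take at most three values \cite{Sla}. So whenever the first five points of $N^{(\sigma)}$ lie below $\sigma$, two of their four spacings coincide. This rules out a Poisson limit with mean measure $L(t)=t$.

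\medskip
\noindent\textbf{Example B.} The exponent in (A2) is optimal. Fix $0<\theta\le1/2$ and take $g_i=i$ and $F_i=1$. Cut $\IN$ into consecutive blocks, where a block starting at $i$ has length $\lceil i^\theta\rceil$. Up to a normalizing constant, which we ignore, let $\log W(x_i)=G_b-B_i$ for $i$ in block $b$. Here the $G_b$ are standard normal, the $B_i$ are Bernoulli with mean $\delta>0$, all are independent, and $(1-\delta)e^{\theta/50}>1$. Then (A1) and (A3) hold, and the counts in (A2) are at most $\lceil K^\theta\rceil$.

We have $\log P_i\le\sqrt n\,G'_b-\log i$ with i.i.d.\ standard normal $G_b'$, and equality holds independently for each $i$ with probability $(1-\delta)^n$. By a union bound, with probability tending to one every block reaching beyond $e^{n/50}$ contains two indices with equality. The maximum of $m$ independent standard normals is $(1+o(1))\sqrt{2\log m}$ in probability. Hence the indices $i\le e^{n/50}$ have $\log P_i\le n/5+o(n)$, whereas the $e^{n/8-o(n)}$ or more blocks between $e^{n/50}$ and $e^{n/4}$ attain $n/4-o(n)$. The strongest signal thus comes from a block reaching beyond $e^{n/50}$. It follows that $P_{(2)}/P_{(1)}\convp1$, and \eqref{ratio} fails.

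\medskip
\noindent\textbf{Example C.} Duplicating every transmitter together with its fading violates only (A3), and gives $P_{(2)}=P_{(1)}$. The nonlattice condition is also needed in Theorem~\ref{relative}. Indeed, if $F_i=1$ and the $g_i$ and $W(x_i)$ are fixed multiples of powers of two, then every ratio in \eqref{ratio} is a power of two.

\section{Proofs}\label{sec:proofs}

We work under Setup~\ref{setup} until Theorem~\ref{absolute} is proved. Put $X_i=\alpha\log W(x_i)$, $X_{ik}=\alpha\log W_k(x_i)$, $\Phi_i=\alpha\log F_i$ and $\ell_i=\alpha\log g_i=(1+o(1))\log i$. The \emph{score} of transmitter $i$ is
\[
H_i=\alpha\log P_i=-\ell_i+\Phi_i+\sum_{k=1}^nX_{ik}.
\]
For all $p>1$ close enough to one,
\begin{equation}\label{pmom}
\E e^{pH_i}\le Ce^{-p\ell_i}(\E e^{pX_1})^n<\infty .
\end{equation}
This is summable in $i$. So the scores can be ranked as $H_{(1)}\ge H_{(2)}\ge\cdots$, and $\sum_iP_i<\infty$ if $\alpha<1$. Let $\pi_j$ be the index of rank $j$, with ties broken by index.

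Let $\mu$ be the law of $X_1$ and let $\hmu(da)=e^a\mu(da)$. The probability measure $\hmu$ has exponential moments in a neighbourhood of zero. By Jensen's inequality its mean $I$ is positive, and the mean of $\mu$ is negative. We write $\mu^k$ for product measures, $\mu^{*m}$ for convolution powers and $\mu f$ for $\int f\,d\mu$. For $\bi=(i_1,\dots,i_k)$, let $\mu_\bi$ be the law of $(X_{i_1},\dots,X_{i_k})$, and let $Q_\bi$ be the empirical law of this vector over the $n$ layers. Spaces of laws carry the weak topology, and $C$ denotes constants that may change from line to line.

\begin{Lemma}\label{count}
\mbox{}
\begin{itemize}
\item[(i)] Let $V_1,V_2,\dots$ have variances at most $s^2$ and covariance array $c$. If $\Var V\le1$, then
\[
\#\{j\le K:|\Cov(V,V_j)|>\eps\}\le4s^2\eps^{-2}\Delta_c(K,\eps^2/2).
\]
\item[(ii)] For each $f\in L^2(\mu)$, the array $\Cov(f(X_i),f(X_j))$ is sparse.
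\item[(iii)] Let $\cO$ be a neighbourhood of $\mu^k$. Uniformly in $B\subset\{1,\dots,K\}$, at most $|B|^{k-1}K^{o(1)}$ tuples $\bi\in B^k$ have $\mu_\bi\notin\cO$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $B$ be the set of $j\le K$ with $\Cov(V,V_j)>\eps$. If it is nonempty, the Cauchy--Schwarz inequality gives
\[
\eps^2\le\Var\Big(\frac1{|B|}\sum_{j\in B}V_j\Big)\le\frac{\eps^2}2+\frac{s^2\Delta_c(K,\eps^2/2)}{|B|}.
\]
Applying this to $V$ and $-V$ proves (i). Part (ii) follows from (A2), since bounded continuous functions are dense in $L^2(\mu)$.

For (iii), the laws on $\R^k$ with all marginals $\mu$ form a compact set. So it suffices to count the tuples with $|\E\prod_lf_l(X_{i_l})-\prod_l\mu f_l|>\eps$, for fixed $\eps>0$ and continuous $f_l$ with $|f_l|\le1$. By telescoping, such a tuple satisfies
\[
\Big|\Cov\Big(\prod_{s<l}f_s(X_{i_s}),f_l(X_{i_l})\Big)\Big|>\eps/k
\]
for some $l$. Given $l$ and the other indices, (i) leaves at most $K^{o(1)}$ choices of $i_l$.
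\end{proof}

Call a random index $i=i(n)$ \emph{strong} if $\pr(H_i\ge-\delta n)\to1$ for every $\delta>0$. It may depend on the fading and on additional randomness.

\begin{Lemma}\label{lower}
For each fixed $j$, the index $\pi_j$ is strong.
\end{Lemma}

\begin{proof}
Fix $\eps>0$. By the law of large numbers for $\hmu$, we can choose $m$ so that, with $q=e^{-m(I+2\eps)}$,
\[
\mu^{*m}\big((m(I-\eps),\infty)\big)\ge e^{-m(I+\eps)}\,\hmu^{*m}\{a:|a-mI|<m\eps\}>2q.
\]
In particular $q<1/2$. Take a continuous $\psi$ with $0\le\psi\le\one_{(m(I-\eps),\infty)}$ and $\mu^{*m}\psi>2q$.

Let $K=\lceil e^{n(I+3\eps)}\rceil$ and let $B\subset\{1,\dots,K\}$ be deterministic with $|B|\ge e^{\eps n}$. Let $D_i$ be the sum of $X_{ik}$ over a block of $m$ layers, and let $T_B$ be the $\lceil q|B|\rceil$-th largest of the $D_i$, $i\in B$. Since $\E\psi(D_i)\psi(D_{i'})$ is a continuous function of $\mu_{(i,i')}$, Lemma~\ref{count}(iii) shows that $|B|^{-1}\sum_{i\in B}\psi(D_i)\to\mu^{*m}\psi$ in $L^2$, uniformly in $B$. Thus $\pr(T_B>m(I-\eps))\to1$ uniformly. At least half of the $D_i$ are at most $T_B$, so the negative part of $T_B$ is at most $2|B|^{-1}\sum_{i\in B}|D_i|$. These averages of identically distributed integrable variables are uniformly integrable. Therefore
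\begin{equation}\label{greedy}
\sup_B\E\big(m(I-\eps)-T_B\big)^+\to0.
\end{equation}

Now start from $\{1,\dots,K\}$ and reveal $\lfloor n/m\rfloor$ blocks in turn. At each step keep the $\lceil q|B|\rceil$ members of the current set $B$ that have the largest block sums. The current set is independent of the next block, and its size is always at least $Kq^{n/m}\ge e^{\eps n}$. By \eqref{greedy} and Markov's inequality, with probability tending to one every survivor collects at least $n(I-2\eps)$ from these blocks.

The sum of $\Phi_i$ and the fewer than $m$ unused terms is bounded in $L^1$ and independent of the selection. So with probability tending to one it exceeds $-\eps n$ for at least half of the survivors. Since $\ell_i\le n(I+4\eps)$ for $i\le K$ and large $n$, these survivors have $H_i\ge-7\eps n$.
\end{proof}

The next lemma turns pairwise decorrelation into joint independence.

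\begin{Lemma}\label{entropy}
If $\bi$ is a $k$-tuple of distinct strong indices, then $\mu_\bi\convp\mu^k$ and $Q_\bi\convp\hmu^k$.
\end{Lemma}

\begin{proof}
We use induction on $k$. Let $k=1$. By \eqref{pmom} and Markov's inequality there is $C_0$ such that, with probability tending to one, $H_j<-n$ for all $j>e^{C_0n}$. Let $f$ be bounded and continuous, or the identity, and let
\[
E_j=\{|Q_jf-\hmu f|>\eps\}\cup\{\Phi_j>\eps n\}.
\]
Weighting by $\exp\{\sum_lX_{jl}\}$ makes the $X_{jl}$ i.i.d.\ with law $\hmu$. Chernoff's bound and the moment bound on $F_j$ therefore give $\theta>0$, not depending on $j$, $n$ or $\delta$, such that
\[
\pr(H_j\ge-\delta n,\ E_j)\le e^{\delta n}\E[e^{H_j};E_j]\le Ce^{\delta n-\theta n-\ell_j}.
\]
Take $\delta<\theta$ and note that $\sum_{j\le e^{C_0n}}e^{-\ell_j}\le e^{o(n)}$. It follows that a strong index $i$ has $\pr(E_i)\to0$. Hence $Q_i\convp\hmu$. Taking $f$ to be the identity and using $\ell_i=\Phi_i+\sum_lX_{il}-H_i$, we also get
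\begin{equation}\label{radius}
\pr\big(i\le e^{n(I+\eps)}\big)\to1\qquad\text{for every }\eps>0.
\end{equation}

Now let $k\ge2$. The pairs $(\mu_\bi,Q_\bi)$ are tight, because their one-dimensional marginals converge in probability. Let $(\nu,Q)$ be a subsequential limit in law. By induction, all $(k-1)$-dimensional marginals of $\nu$ are almost surely $\mu^{k-1}$, and those of $Q$ are $\hmu^{k-1}$. We use the variational formula for relative entropy \cite[Lemma~6.2.13]{DZ},
\[
\Ent(Q|\nu)=\sup_{\phi}\{Q\phi-\log\nu e^\phi\},
\]
where $\phi$ ranges over bounded continuous functions.

Suppose that $\cO$ is an open set of laws on $\R^k$, and that for some $r\le k$ at most $K^{r+o(1)}$ tuples $\bj\in\{1,\dots,K\}^k$ have $\mu_\bj\in\cO$. We claim that
\begin{equation}\label{entbound}
\Ent(Q|\nu)\le rI\quad\text{almost surely on }\{\nu\in\cO\}.
\end{equation}
For deterministic $\bj$, Markov's inequality gives
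\[
\pr\big(Q_\bj\phi-\log\mu_\bj e^\phi>rI+\eps\big)\le e^{-n(rI+\eps)}.
\]
Sum this over the tuples with $\mu_\bj\in\cO$ and entries at most $e^{n(I+\eps/(2k))}$. The sum tends to zero. By \eqref{radius} and the portmanteau theorem, the open set $\{\nu\in\cO,\ Q\phi-\log\nu e^\phi>rI+\eps\}$ has probability zero. In a separable metric space, a union of open null sets is null. Taking the union over $\phi$ and $\eps$ proves \eqref{entbound}.

By Lemma~\ref{count}(iii), we may take $r=k-1$ when $\cO$ is the complement of a closed neighbourhood of $\mu^k$. Hence $\Ent(Q|\nu)\le(k-1)I$ almost surely on $\{\nu\ne\mu^k\}$. For $j\le k$ put
\[
\nu_j(da)=\exp\Big\{\sum_{l\ne j}a_l\Big\}\nu(da).
\]
This is a probability measure, because the $(k-1)$-dimensional marginals of $\nu$ are $\mu^{k-1}$. It is equivalent to $\nu$. As each coordinate has mean $I$ under $Q$,
\[
\Ent(Q|\nu)=\Ent(Q|\nu_j)+(k-1)I.
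\]
So on $\{\nu\ne\mu^k\}$ we have $Q=\nu_j$ for every $j$. But $\nu_1=\nu_2$ forces $a_1=a_2$ for $\nu$-almost every $a$. This contradicts (A3), which passes to weak limits. Therefore $\nu=\mu^k$ almost surely.

Finally, apply \eqref{entbound} to the whole space with $r=k$. It gives $\Ent(Q|\hmu^k)=\Ent(Q|\mu^k)-kI\le0$, so $Q=\hmu^k$.
\end{proof}

For fixed $m$, let $D_i=\sum_{l=n-m+1}^nX_{il}$ and $H_i'=H_i-D_i$. Define $H'_{(j)}$ and $\pi'_j$ by ranking the $H'_i$. These scores satisfy Setup~\ref{setup} with $n-m$ layers, so our lemmas apply to them too. We call a random variable \emph{symmetric} if permuting the $n$ layers does not change it.

\begin{Lemma}\label{two}
Fix $m$ and $k$.
\begin{itemize}
\item[(i)] The variables $X_{\pi'_jl}$, $j\le k$, $n-m<l\le n$, are asymptotically i.i.d.\ with law $\mu$. They are asymptotically independent of any function of $(F_i)$ and the first $n-m$ layers.
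\item[(ii)] Let $i_1,\dots,i_k$ be distinct symmetric strong indices, such as $\pi_1,\dots,\pi_k$. The variables $X_{i_jl}$, $j\le k$, $n-m<l\le n$, are asymptotically i.i.d.\ with law $\hmu$. They are asymptotically independent of any symmetric variable.
\end{itemize}
\end{Lemma}

\begin{proof}
In (i), the conditional law of the array is $(\mu_{(\pi'_1,\dots,\pi'_k)})^m$, and Lemmas~\ref{lower} and~\ref{entropy} apply. In (ii), let $\phi$ be a bounded continuous function of the array, and let $Z$ be symmetric with $|Z|\le1$. Averaging over permutations of the layers gives $\E[Z\phi]=\E[Z\,Q_\bi^m\phi]+O(1/n)$, since sampling $m$ layers with and without replacement differ by at most $m^2/n$ in total variation. Now apply Lemma~\ref{entropy}.
\end{proof}

\begin{Lemma}\label{tight}
For fixed $k$ and $u>0$, the variables $H_{(1)}-H_{(k)}$ and $\#\{i:H_i\ge H_{(1)}-u\}$ are tight. For fixed $m$ and $j$, so are $H_{(1)}-H'_{(1)}$, the rank of $\pi'_j$ under $H$, and the rank of $\pi_j$ under $H'$.
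\end{Lemma}

\begin{proof}
Let $\delta>0$. The means of $\hmu$ and $\mu$ are positive and negative respectively. By Lemma~\ref{two} there is thus an $m$ such that, for large $n$, with probability at least $1-\delta$ we have $D_{\pi_1}>0>\max_{j\le k}D_{\pi'_j}$. On this event $\pi_1\notin\{\pi'_1,\dots,\pi'_k\}$. So for $j\le k$ we have $H'_{\pi'_j}\ge H'_{\pi_1}$, that is,
\[
H_{\pi'_j}\ge H_{(1)}-D_{\pi_1}+D_{\pi'_j}.
\]
The last two terms are tight by Lemma~\ref{two}. Hence $H_{(1)}-H_{(k)}$ is tight.

Next choose $\eps>0$ such that $\hmu$, and hence $\mu$, charges both $(-\infty,I-2\eps)$ and $(I+\eps,\infty)$. By Lemma~\ref{two} we can choose first $m>u/\eps$, then $K'$, and then $K$, so that for large $n$ each of the following events has probability at least $1-\delta$:
\begin{itemize}
\item $|D_{\pi_1}-mI|<m\eps$;
\item $D_{\pi'_j}>m(I+\eps)$ for some $j\le K'$;
\item $D_{\pi_j}<m(I-2\eps)$ for at least $K'$ values of $j\le K$.
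\end{itemize}
Suppose that all three occur and that $H_{(K)}\ge H_{(1)}-u$. The $K'$ indices in the third event then satisfy
\[
H'_{\pi_j}>H_{(1)}-u-m(I-2\eps)>H_{(1)}-m(I-\eps)>H'_{\pi_1}.
\]
So $H'_{(K')}>H'_{\pi_1}$. The index in the second event now has $H_{\pi'_j}>H'_{\pi_1}+m(I+\eps)>H_{(1)}$, which is impossible. Hence $\pr(H_{(K)}\ge H_{(1)}-u)\le3\delta$, which proves the second claim.

Finally, $D_{\pi'_1}\le H_{(1)}-H'_{(1)}\le D_{\pi_1}$, so this difference is tight. Then
\[
H_{\pi'_j}-H_{(1)}=(H'_{(j)}-H'_{(1)})+D_{\pi'_j}+(H'_{(1)}-H_{(1)})
\]
is tight, and by the second claim so is the rank of $\pi'_j$ under $H$. Exchanging the roles of $H$ and $H'$ gives the last assertion.
\end{proof}

We can now identify the limit. The auxiliary variable $V_n$ below is needed only for Theorem~\ref{main}(c); elsewhere we take $V_n=0$.

\begin{Proposition}\label{limit}
Let $V_n$ be a tight sequence of symmetric real variables. Suppose that $V_n-V'_n\convp0$ for some functions $V'_n$ of the first $n-1$ layers. Then \eqref{ratio} holds, and every subsequence has a further subsequence along which
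\[
\big((e^{-H_{(j)}})_{j\ge1},V_n\big)\convd\big((\Gamma_j/M_0)_{j\ge1},V\big)\quad\text{in }[0,\infty]^{\IN}\times\R,
\]
where $M_0\in[0,\infty]$ and $(M_0,V)$ is independent of $(\Gamma_j)$.
\end{Proposition}

\begin{proof}
Take $m=1$. By Lemmas~\ref{two} and~\ref{tight}, along a subsequence the following converge jointly in law:
\[
H_{(j)}-H'_{(1)}\to U_j,\qquad H'_{(j)}-H'_{(1)}\to U'_j,\qquad X_{\pi_jn}\to A_j,\qquad X_{\pi'_jn}\to A'_j,
\]
together with $H'_{(1)}\to h\in[-\infty,\infty]$, $V_n\to V$, and the ranks in Lemma~\ref{tight}. Let $\tau(j)$ be the limiting rank of $\pi_j$ under $H'$. As the ranks are tight in both directions, $\tau$ is a bijection of $\IN$, and
\[
A_j=A'_{\tau(j)},\qquad U_j=U'_{\tau(j)}+A'_{\tau(j)}.
\]
Lemma~\ref{two} gives two descriptions of the last layer:
\begin{align}
&(A'_j)\text{ is i.i.d.\ with law $\mu$ and independent of }((U'_j)_j,h,V);\label{fwd}\\
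&(A_j)\text{ is i.i.d.\ with law $\hmu$ and independent of }((U_j-U_1)_j,h+U_1,V).\label{bwd}
\end{align}

Fix $k$ and a Borel set $E\subset[-\infty,\infty]\times\R$. For a $k$-tuple $\bj$ of distinct integers, let $R_\bj=\max_{l\notin\bj}U_l$ and $G_\bj=(U_{j_1}-R_\bj,\dots,U_{j_k}-R_\bj)$. Let $A_\bj=(A_{j_1},\dots,A_{j_k})$ and $E_\bj=\{(h+R_\bj,V)\in E\}$. Define measures on $\R^k$ by
\[
\sC(B)=\sum_\bj\pr(G_\bj\in B,\ E_\bj),\qquad\sC'(B)=\sum_\bj\pr(G_\bj-A_\bj\in B,\ E_\bj).
\]
Write $\bar a=a_1+\dots+a_k$. For measurable $\phi\ge0$ we compute
\[
\E\sum_\bj\phi(A_\bj)\one\{G_\bj-A_\bj\in B\}\one_{E_\bj}
\]
in two ways. By \eqref{bwd} it equals $\int\phi(a)\sC(B+a)e^{\bar a}\mu^k(da)$. Alternatively, reindex the sum by $\bi=\tau(\bj)$. Then $A_\bj=A'_\bi$ and $R_\bj=\max_{l\notin\bi}(U'_l+A'_l)$, and $G_\bj-A_\bj$ has coordinates $U'_{i_s}-R_\bj$. For fixed $\bi$, the two indicators are therefore independent of $A'_\bi$ by \eqref{fwd}, and the expectation equals $\sC'(B)\,\mu^k\phi$. So for each Borel set $B$,
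\begin{equation}\label{balance}
e^{\bar a}\sC(B+a)=\sC'(B)\qquad\text{for $\mu^k$-almost every }a.
\end{equation}

We check that $\sC$ is locally finite. If $G_\bj\in(0,\infty)^k$, then $\bj$ is a permutation of $(1,\dots,k)$, so $\sC((0,\infty)^k)\le k!$. Since $\mu$ is not degenerate, there are $a,a'$ and $\eps>0$ with $a'_l-a_l\ge2\eps$ for all $l$, such that both satisfy \eqref{balance} for every orthant $B=\prod_l(q_l,\infty)$ with rational $q_l$. Choose the $q_l$ so that $t\le q_l+a'_l\le t+\eps$. Then \eqref{balance} shows that finiteness of $\sC((t,\infty)^k)$ implies that of $\sC((t-\eps,\infty)^k)$. Iterating, $\sC$ is locally finite, and hence so is $\sC'$.

It follows that for almost every $a$, \eqref{balance} holds for all $B$ at once. By vague continuity in $a$, this extends to every $a$ in the support of $\mu^k$. The measure $e^{\bar y}\sC(dy)$ is therefore invariant under translation by differences of points of this support. These differences generate a dense subgroup of $\R^k$, because $\mu$ is nonlattice. Thus $\sC(dy)=\theta(E)e^{-\bar y}dy$ for a constant $\theta(E)$.

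In particular $\sC\{y_k=0\}=0$, so $U_k>U_{k+1}$ almost surely, for every $k$. On $\{y_1>\dots>y_k>0\}$ only $\bj=(1,\dots,k)$ contributes to $\sC$. Put $T_j=e^{-U_j}$. We have shown that $(T_j/T_{k+1})_{j\le k}$ is distributed as the order statistics of $k$ uniform variables, that is, as $(\Gamma_j/\Gamma_{k+1})_{j\le k}$, and is independent of $(e^{-h}T_{k+1},V)$. Since the subsequence was arbitrary, \eqref{ratio} follows.

By the strong law, $T_k/k$ converges almost surely to some $T\in(0,\infty)$, and $\Gamma_j:=T_j/T$ is a unit rate Poisson process. For fixed $l$, the vector $(kT_j/T_{k+1})_{j\le l}$ is independent of $(e^{-h}T_{k+1}/k,V)$. Letting $k\to\infty$ shows that $(\Gamma_j)$ is independent of $(e^{-h}T,V)$. Take $M_0=e^h/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
Proposition~\ref{limit} gives \eqref{ratio}. Let $b=1/\alpha>1$, and draw an index $\iota$ with probabilities proportional to $P_i=e^{bH_i}$. Given \eqref{ratio}, it suffices for \eqref{PD} to show that the rank of $\iota$ is tight. Indeed, this says that
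\[
\lim_{K\to\infty}\limsup_{n\to\infty}\E\Big[\sum_{j>K}P_{(j)}\Big/\sum_iP_i\Big]=0.
\]

Fix $\delta>0$. By \eqref{pmom}, for $p\in(1,b)$ close to one,
\[
\E\sum_ie^{bH_i}\one\{H_i<-\delta n\}\le Ce^{-(b-p)\delta n}(\E e^{pX_1})^n,
\]
and this decays exponentially because $\E e^{pX_1}\to1$ as $p\downarrow1$. Together with Lemma~\ref{lower}, this shows that for each fixed $K$, an index drawn with probabilities proportional to $e^{b\min(H_i,H_{(K)})}$ is strong. In particular $\iota$ is strong. It is also symmetric, so $D_\iota\convd\hmu^{*m}$ by Lemma~\ref{two}.

By Jensen's inequality for $\hmu$, there is $\eps>0$ with $\E e^{bX_1}>e^{(b-1)(I+2\eps)}$; the left side may be infinite. Put $\theta_m=e^{m(b-1)(I+2\eps)}\ge1$. For large $m$ there is $T<\infty$ such that $\psi(a)=e^{ba}\wedge T$ satisfies $\mu^{*m}\psi\ge2\theta_m$. Let $\omega_i=e^{b\min(H'_i,H'_{(K)})}$ and $\Omega=\sum_i\omega_i$, so that $\omega_i\le\Omega/K$.

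Two indices drawn independently with probabilities $\omega_i/\Omega$ are strong for $H'$, and coincide with probability at most $1/K$. Apply Lemma~\ref{entropy} to this pair, replacing it by $(\pi'_1,\pi'_2)$ when the two coincide. This gives
\[
\E\Big(\sum_i\frac{\omega_i}{\Omega}\psi(D_i)-\mu^{*m}\psi\Big)^2\le\frac{T^2}K+o(1).
\]
Since $P_i\ge\omega_i\psi(D_i)$, we have $\sum_iP_i\ge\theta_m\Omega$ with probability at least $1-T^2/K-o(1)$. On the other hand, $\E e^{D_i}=1$ gives
\[
\E\Big[\sum_{j>K}P_{\pi'_j}\one\{D_{\pi'_j}\le m(I+\eps)\}\,\Big|\,(H'_i)_i\Big]\le\Omega e^{m(b-1)(I+\eps)}.
\]
Combining the two estimates,
\[
\pr(\iota\notin\{\pi'_1,\dots,\pi'_K\})\le\pr(D_\iota>m(I+\eps))+e^{-m(b-1)\eps}+T^2/K+o(1).
\]
The upper limit of the right side is made as small as we please by choosing first $m$ and then $K$. The ranks of $\pi'_1,\dots,\pi'_K$ under $H$ are tight by Lemma~\ref{tight}, so the rank of $\iota$ is tight.
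\end{proof}

To determine the scale we need a local limit theorem, proved by the standard Fourier method. Let
\[
\kappa(y)=\frac{1-\cos y}{\pi y^2}=\frac1{2\pi}\int(1-|u|)^+e^{\ii uy}\,du,
\]
which is a probability density. Let $\varphi$ be the centred normal density with the variance $s^2$ of $\hmu$. Write $\kappa_r$ and $\varphi_r$ for the product densities on $\R^r$, and $\mathbf I=(I,\dots,I)$.

\begin{Lemma}\label{llt}
For each $n$, let $(A_l,\zeta_l)$, $l\le n$, be independent copies of a vector $(A,\zeta)\in\R^r\times\R$ whose law depends on $n$. Suppose that $A\convd\hmu^r$, that $\E|A|^3$ and $n\Var\zeta$ are bounded, and that $\E A-\mathbf I$ and $\Cov(A,e^{\ii\zeta})$ are $o(n^{-1/2})$. Then, uniformly in $z\in\R^r$,
\[
n^{r/2}\,\E\Big[\kappa_r\Big(\sum_lA_l-z\Big)e^{\ii\sum_l\zeta_l}\Big]=\varphi_r\Big(\frac{z-n\mathbf I}{\sqrt n}\Big)\E e^{\ii\sum_l\zeta_l}+o(1).
\]
The same holds if an independent vector with a fixed law is added to $\sum_lA_l$.
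\end{Lemma}

\begin{proof}
Let $\chi_0(u)=\E e^{\ii u\cdot(A-\mathbf I)}$, and write
\[
\chi(u)=\E e^{\ii u\cdot(A-\mathbf I)+\ii\zeta}=\chi_0(u)\E e^{\ii\zeta}+R(u).
\]
The left side in the lemma equals
\[
(2\pi)^{-r}\int\prod_{j\le r}(1-|u_j|/\sqrt n)^+\,e^{-\ii u\cdot(z-n\mathbf I)/\sqrt n}\,\chi(u/\sqrt n)^n\,du.
\]
There is $\theta>0$ such that $|\chi_0(u)|\le1-\theta|u|^2$ on $[-1,1]^r$ for large $n$. Near zero this follows from Taylor's formula, and elsewhere from weak convergence to the product of nonlattice laws. By the Cauchy--Schwarz inequality, $|R(u)|\le C|u|/\sqrt n$. So the integrand is dominated by $e^{-\theta|u|^2+C|u|}$.

For fixed $u$, the bound $|e^{\ii y}-1-\ii y|\le2|y|^{3/2}$ and the hypotheses give $R(u/\sqrt n)=o(n^{-1})+O(n^{-5/4})$. Hence
\[
\chi(u/\sqrt n)^n-e^{-s^2|u|^2/2}(\E e^{\ii\zeta})^n\to0,
\]
and dominated convergence proves the formula. The last assertion follows by conditioning on the added vector, since $\varphi_r$ is bounded and uniformly continuous.
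\end{proof}

\begin{proof}[Proof of Theorem~\ref{absolute}]
(i) Let $G(y)=\#\{i:g_i\le y\}$. Then $G(y)/y^\alpha$ is bounded and tends to $\lambda$. Under the law weighted by $S_1^\alpha$ we have $S_1\to\infty$ in probability. Hence
\begin{equation}\label{mean}
\E N^{(n)}(t)=\E G(tS_1)\to\lambda t^\alpha .
\end{equation}
Apply Proposition~\ref{limit} and put $M=M_0/\lambda$, so that the ranked values of $\lambda Y_i^\alpha$ converge to $(\Gamma_j/M)$. Fatou's lemma and \eqref{mean} give $\E M=\E\#\{j:\Gamma_j/M<1\}\le1$. In particular $\Gamma_j/M\to\infty$, so convergence of the ranked points implies convergence to the Cox process directed by $ML$. Also $\pr(N^{(n)}(t)=0)\to\E e^{-ML(t)}$. By Jensen's inequality this equals $e^{-L(t)}$ only if $M=1$ almost surely.

(ii) We must show that $M=1$ along every such subsequence. We begin with facts that use only the hypotheses of (i). A \emph{window} is a sequence of sets $J=\{i:|\ell_i-nI|\le a_n\sqrt n\}$ with $a_n\to\infty$ and $a_n\le n^{1/6}$. Put
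\[
w_i=e^{-\ell_i}n^{-1/2}\varphi\big((\ell_i-nI)/\sqrt n\big).
\]
Since $e^{-\ell_i}\sim\lambda/i$, the mass that $\sum_ie^{-\ell_i}\delta_{\ell_i}$ gives to $[y,y+1)$ is bounded and tends to $\lambda$ as $y\to\infty$. Consequently every window satisfies $J\subset[1,e^{nI+o(n)}]$ and
\begin{equation}\label{window}
\sum_{i\in J}e^{-\ell_i}=O(a_n\sqrt n),\qquad\sum_{i\in J}w_i\to\lambda,\qquad\E\sum_{i\notin J}e^{H_i}\kappa(H_i)\to0.
\end{equation}
For the last limit, let $\Sigma$ have the law of $\alpha\log S_1$ weighted by $S_1^\alpha$. The expectation equals $\E\sum_{i\notin J}e^{-\ell_i}\kappa(\Sigma-\ell_i)$. This sum is bounded, and it tends to zero in probability because $(\Sigma-nI)/\sqrt n$ is tight.

Define $\cT_n(\psi)=\sum_{i\in J}e^{H_i}\psi(H_i)$. Let $\psi$ be continuous with compact support, $0\le\psi\le\kappa$ and $\psi\not\equiv0$. The scores converge to a Cox process on $\R$ with intensity $\lambda Me^{-y}dy$. By \eqref{mean} and \eqref{window},
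\begin{equation}\label{Tlimit}
\E\cT_n(\psi)\to\lambda\int\psi,\qquad\cT_n(\psi)\convd\cT(\psi),\qquad\E[\cT(\psi)\mid M]=\lambda M\int\psi,
\end{equation}
where $\cT(\psi)$ is the corresponding sum over the Cox process.

Now let $c_{ij}=\Cov(e^{X_i},e^{X_j})$ and $f(a)=(a-I)e^a$. Then $f\in L^2(\mu)$ and $\mu f=0$. Call a pair $i\ne j$ \emph{$\eps$-good} if $\mu_{(i,j)}$ is within Prokhorov distance $\eps$ of $\mu^2$, $c_{ij}\le\eps/n$, and
\[
|\Cov(f(X_i),e^{X_j})|+|\Cov(e^{X_i},f(X_j))|\le\eps/\sqrt n.
\]
For fixed $\eps$, all but $e^{nI+o(n)}$ pairs in the largest window are $\eps$-good. For the first condition this is Lemma~\ref{count}(iii), and for the second it is log-sparsity. For the third it follows from log-sparsity and Lemma~\ref{count}(i), applied with $V_j=e^{X_j}$ and a threshold of order $n^{-1/2}$. By a diagonal argument, the same count holds for some $\eps=\eps_n\to0$; from now on ``good'' refers to $\eps_n$.

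For a good pair, weight each layer by $e^{X_i+X_j}/(1+c_{ij})$. By the moment assumption, these weights are uniformly integrable and the weighted third moments of $(X_i,X_j)$ are bounded. So the weighted law of $(X_i,X_j)$ tends to $\hmu^2$. The weighted mean of $X_i-I$ is $\Cov(f(X_i),e^{X_j})/(1+c_{ij})=o(n^{-1/2})$, and likewise for $X_j$. Lemma~\ref{llt} with $\zeta=0$ thus applies along any sequence of good pairs. As $(1+c_{ij})^n\le e^{\eps_n}$, it gives, uniformly over good pairs,
\[
\E\big[e^{H_i+H_j}\kappa(H_i)\kappa(H_j)\big]\le e^{\eps_n}\big(w_iw_j+o(n^{-1})e^{-\ell_i-\ell_j}\big).
\]
If $a_n$ grows slowly enough, \eqref{window} bounds the sum over good pairs in $J$ by $\lambda^2+o(1)$.

For the other pairs, (A3) and the tightness of the marginals give $\theta>0$ such that
\[
\E e^{(X_i+X_j)/2}=1-\tfrac12\E\big(e^{X_i/2}-e^{X_j/2}\big)^2\le1-\theta\qquad(i\ne j).
\]
Hence, for distinct $i,j\in J$,
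\[
\E\big[e^{H_i+H_j}\psi(H_i)\psi(H_j)\big]\le C\,\E e^{(H_i+H_j)/2}\le e^{-nI+o(n)}(1-\theta)^n.
\]
The pairs that are not good therefore contribute $o(1)$, and
\begin{equation}\label{second}
\limsup_{n\to\infty}\E\sum_{i,j\in J,\ i\ne j}e^{H_i+H_j}\psi(H_i)\psi(H_j)\le\lambda^2.
\end{equation}
The diagonal terms of $\cT_n(\psi)^2$ sum to at most $C\cT_n(\psi)$, so $\cT_n(\psi)$ is bounded in $L^2$. Then \eqref{Tlimit} gives $\E M=1$. Fatou's lemma in \eqref{second} gives $(\int\psi)^2\,\E M^2\le1$, and letting $\psi\uparrow\kappa$ yields $\E M^2\le1$. Hence $M=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{copula}]
We use the normal comparison lemma \cite[Section~4.2]{LLR}. If $|\rho_{ij}|\le\rho<1$ for $i\ne j$, it states that
\begin{equation}\label{ncl}
\Big|\pr(Z_i\le v_i\ \forall i)-\prod_i\pr(Z_i\le v_i)\Big|\le C_\rho\sum_{i<j}|\rho_{ij}|\exp\Big\{-\frac{v_i^2+v_j^2}{2(1+|\rho_{ij}|)}\Big\}.
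\end{equation}
It extends from finite to countable families by taking limits.

Fix continuity points $t_1<\dots<t_m$ of $L$ and let $f=\sum_la_l\one_{(0,t_l]}$ with $a_l\ge0$. Define $p_i$ and $u_i$ by $p_i=\pr(Y_i\le t_m)=\pr(Z_i>u_i)$. The $p_i$ are nonincreasing in $i$ and have bounded sum, so $p_i\le\min(p_1,C/i)$; also $p_1\to0$. The indices with $p_i\le i^{-2}$ have total probability at most $\sum_i\min(p_1,i^{-2})\to0$, and we discard them. For large $\sigma$ the others satisfy $1\le u_i^2\le4\log i$ and $e^{-u_i^2/2}\le Cu_ip_i$.

With independent standard exponential variables $E_i$,
\[
\E e^{-\sum_if(Y_i)}=\pr(f(Y_i)\le E_i\ \forall i).
\]
Given $(E_i)$, this event agrees up to a null set with $\{Z_i\le v_i\ \forall i\}$ for some $v_i\in[u_i,\infty]$. So the Laplace transform differs from its value for independent $Z_i$ by at most the right side of \eqref{ncl} with $v_i=u_i$.

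Fix $\eps\in(0,1)$. A term with $|\rho_{ij}|\log j\le\eps$ is at most
\[
C|\rho_{ij}|u_j^2e^{|\rho_{ij}|u_j^2}p_ip_j\le C\eps p_ip_j,
\]
so these terms sum to at most $C\eps$. For the others write $1/(1+\rho)=1/2+\theta$ with $\theta>0$. Since $u_i\le u_j$, each is at most
\[
e^{-u_i^2/2-\theta u_j^2/2}\le Cp_ip_j^{\theta/2}\le Cp_ip_1^{\theta/4}j^{-\theta/4}.
\]
By log-sparsity, for each $i$ there are at most $K^{o(1)}$ such $j$ in $(K/2,K]$. Summing over dyadic $K$ and then over $i$ gives $O(p_1^{\theta/4})$, which tends to zero.

Thus the Laplace transform equals $\prod_i\E e^{-f(Y_i)}+o(1)$. Since $\sum_ip_i^2\to0$, this is $\exp\{-\sum_i\E(1-e^{-f(Y_i)})\}+o(1)$. By convergence of the means, the increments of $N^{(\sigma)}$ over $(t_{l-1},t_l]$ converge to independent Poisson variables with means $L(t_l)-L(t_{l-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thin}]
Normalize volume so that the unit ball has volume one. Then $\xi$ has intensity $\lambda$. With $P(x)=S(x)/|x|^\beta$, the set $\{P\ge p\}$ has mean volume $p^{-\alpha}$. Part (i) follows from Campbell's formula for $\xi\setminus\xi^\eps$.

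For (ii), condition on $S$ and fix $T\ge2k/\lambda$. There are $p>0$ and a Borel set $B$ of volume $T$ with $\{P>p\}\subset B\subset\{P\ge p\}$. By \eqref{var} and Chebyshev's inequality, $B$ contains at least $k$ points of $\xi$ with probability at least $1-C/T$. It contains a deleted point with probability at most $(\lambda-\lambda_\eps)T$. Outside these exceptional events, the $k$ largest powers agree.

Let $\alpha<1$. Then $Z=\int(P\wedge p)$ is almost surely finite, since $\E\int(P\wedge1)=1/(1-\alpha)$. Also $Z\ge Tp$, so $\int(P\wedge p)^2\le Z^2/T$. By \eqref{var}, the total power of $\xi$ is at least $\lambda Z/2$ with probability at least $1-C/T$. The deleted points outside $B$ have mean total power at most $(\lambda-\lambda_\eps)Z$. The resulting probability bounds do not depend on $S$. Let $\eps\to0$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
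First assume (H). Then $i/g_i^\alpha\to\lambda$, and any ball of radius $r\ge1$ contains at most $Cr^d$ transmitters. So \eqref{pair} implies (A2). The function $u(x)=\E[1\wedge|W(x)-W(0)|]$ is continuous and, by \eqref{pair}, has a positive limit at infinity. As $u(kx)\le ku(x)$, it vanishes only at $0$, and (A3) follows. Part (a) is now a case of Theorem~\ref{relative}. Under the hypothesis of (b), $c(x)>\eps/\log K$ forces $|x|\le K^{o(1)}$. The covariance array is thus log-sparse, and (b) follows from Theorem~\ref{absolute}(ii). Proposition~\ref{thin} extends (a) and (b) to case (E).

It remains to prove necessity in (c). Write $c(r)$ for the value at distance $r$. By \eqref{pair} and uniform integrability, $c(r)$ decreases to zero. Suppose that $c(r)\log r\not\to0$. We use size-biasing: we construct a statistic whose law changes noticeably when a given transmitter is strong. There are four steps, and (H) is assumed in the second and third.

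\medskip\noindent(i) \emph{Choice of scales.} Put $R_n=e^{nI/d}$. We claim that there are $\gamma>0$ and an infinite set $\mathcal N\subset\IN$, not depending on $\xi$, such that
\begin{equation}\label{scales}
n\,c(R_n^2)\ge\gamma\qquad\text{and}\qquad c(R_n^{1/2})\le16\,c(R_n^2)\qquad(n\in\mathcal N).
\end{equation}
Let $b_j=c(R_{4^j}^2)$, so that $b_{j-1}=c(R_{4^j}^{1/2})$. By monotonicity there is $\gamma>0$ with $4^jb_j\ge\gamma$ for infinitely many $j$. Suppose that every such $j>j_0$ had $b_{j-1}>16b_j$. Then $j-1$ would satisfy $4^{j-1}b_{j-1}\ge\gamma$ too. Descending from $j$ to $j_0$ would give $b_{j_0}\ge\gamma16^{j-j_0}4^{-j}$ for arbitrarily large $j$, which is impossible. This proves \eqref{scales}.

\medskip\noindent(ii) \emph{The statistic.} Let $n\in\mathcal N$ be large. Let $\bar W$ be the average of $e^{X_j}$ over $j\le e^{nI}$, and put $v=\Var\bar W$ and $m_i=\Cov(e^{X_i},\bar W)$. For $i\le e^{3nI/2}$, all the $x_j$ in the average lie within distance $R_n^2$ of $x_i$, and a fraction at most $Ce^{-nI/2}$ lie within distance $R_n^{1/2}$. By \eqref{scales}, $c(R_n^2)\le m_i\le17c(R_n^2)$. The same bounds hold for $v$, which is an average of such $m_i$.

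Let $\zeta=(\bar W-1)/(nv)$, let $\zeta_l$ be its value in layer $l$, and put $V_n=\sum_{l\le n}\zeta_l$. Then
\[
\E V_n=0,\qquad\Var V_n=n\Var\zeta=1/(nv)\le1/\gamma.
\]
So $V_n$ satisfies the hypotheses of Proposition~\ref{limit}, with $V'_n=V_n-\zeta_n$.

Let $\hat\E_i$ denote expectation when each layer $l$ is weighted by $e^{X_{il}}$. Then $\hat\E_iV_n=m_i/v\in[1/17,17]$. Moreover $\E[e^{X_i}(\bar W-1)^2]\le C_0v$ for a constant $C_0$ not depending on $\xi$. This is clear if $W$ is bounded. In the Gaussian case, with $c_{ij}=c(|x_i-x_j|)\ge0$,
\[
\E\big[e^{X_i}(e^{X_j}-1)(e^{X_l}-1)\big]=c_{ij}c_{il}+c_{jl}(1+c_{ij})(1+c_{il}).
\]
The average of this over $j$ and $l$ is at most $m_i^2+(1+c(0))^2v$, and $m_i^2\le17c(0)v$. In both cases $\E V_n^2$ and $\hat\E_iV_n^2$ are therefore bounded by a constant $C_1$ that does not depend on $\xi$.

\medskip\noindent(iii) \emph{The scale is not identically one.} Let $J$ be the largest window. Let $\nu_n$ be the mixture of the laws of $V_n$ under $\hat\E_i$, $i\in J$, with weights proportional to $w_i$. From any subsequence of $\mathcal N$, extract one along which Proposition~\ref{limit} applies, with $M=M_0/\lambda$, and $\nu_n\to\nu$. The law $\nu$ has mean at least $1/17$, while $\E V=0$, and both second moments are at most $C_1$. A maximal coupling and the Cauchy--Schwarz inequality give
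\begin{equation}\label{tv}
d_{\rm TV}(\mathcal L(V),\nu)\ge\theta:=(4\cdot17^2C_1)^{-1}.
\end{equation}

Fix $y\in\R$ and let $f(a)=(a-I)e^a$. Under the weight $e^{X_i}$, the covariance of $X_i$ and $e^{\ii y\zeta}$ equals the unweighted covariance $\Cov(f(X_i),e^{\ii y\zeta})$. The real and imaginary parts of $\sqrt n\,e^{\ii y\zeta}$ have bounded variance. By Lemma~\ref{count}(i) and (ii) and a diagonal argument, this covariance is $o(n^{-1/2})$ uniformly over $i\in J$, apart from $e^{o(n)}$ indices. Those indices are negligible, because $e^{-\ell_i}=e^{-nI+o(n)}$ on $J$. Lemma~\ref{llt} with $r=1$ now gives
\[
\E\big[\cT_n(\kappa)e^{\ii yV_n}\big]=\sum_{i\in J}e^{-\ell_i}\hat\E_i\big[\kappa(H_i)e^{\ii yV_n}\big]=\sum_{i\in J}w_i\hat\E_ie^{\ii yV_n}+o(1).
\]
This holds first for a window that grows slowly enough, and then for the largest window by \eqref{window}. By L\'evy's continuity theorem, the measures $\E[\cT_n(\kappa);V_n\in\cdot\,]$ converge weakly to $\lambda\nu$.

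Let $\phi$ be continuous with $0\le\phi\le1$, and let $\psi\le\kappa$ be as in \eqref{Tlimit}. Since $(M,V)$ is independent of $(\Gamma_j)$, Fatou's lemma yields
\[
\lambda\Big(\int\psi\Big)\E[M\phi(V)]=\E[\cT(\psi)\phi(V)]\le\lambda\,\nu\phi.
\]
Letting $\psi\uparrow\kappa$, we get $\E\phi(V)-\nu\phi\le\E(1-M)^+$. By \eqref{tv}, $\E(1-M)^+\ge\theta$. As $\E M\le1$ and $e^z\ge1+z+(z^+)^2/2$, it follows that $\E e^{-M}\ge e^{-1}(1+\theta^2/2)$. The subsequence was arbitrary, so
\begin{equation}\label{void}
\liminf_{n\in\mathcal N}\pr\big(N^{(n)}(\lambda^{-1/\alpha})=0\big)\ge e^{-1}(1+\theta^2/2).
\end{equation}
By Theorem~\ref{absolute}(i), this rules out the Poisson limit in case (H).

\medskip\noindent(iv) \emph{Case {\rm(E)}.} The set $\mathcal N$ and the constant $\theta$ do not depend on the network. Apply \eqref{void} conditionally on $\xi^\eps$, with $t=\lambda_\eps^{-1/\alpha}$. Fatou's lemma and Proposition~\ref{thin}(i) give
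\[
\liminf_{n\in\mathcal N}\pr(N^{(n)}(t)=0)\ge e^{-1}(1+\theta^2/2)-(\lambda/\lambda_\eps-1).
\]
For small $\eps$ this exceeds $e^{-1}\ge e^{-L(t)}$. On the other hand, $N^{(n)}$ has mean measure exactly $L$, so no points escape to zero. The Poisson limit would therefore force $\pr(N^{(n)}(t)=0)\to e^{-L(t)}$, a contradiction.
\end{proof}

\section{Final remarks}\label{sec:final}

When strong fading is built from many independent layers, pairwise decorrelation leaves dependence only one way to show itself in the limit: a random factor common to all signals. Signal-to-interference ratios do not see this factor, so the Poisson model describes them at any rate of decorrelation. Quantities that involve absolute power, such as coverage in the presence of noise, do see it, and for them $1/\log r$ is the threshold.

Several problems remain open. The proof of Theorem~\ref{relative} uses compactness and gives no rate of convergence. Our explicit necessary condition covers only bounded or lognormal layers with monotone covariance; outside this class we have only the criterion of Theorem~\ref{absolute}(i), and we have not determined the possible laws of $M$. Finally, correlations that depend on the angle of arrival need not decay with distance, and they fall outside (A2).

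\end{document}
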